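\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem*{quest}{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tN}{\widetilde N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A converse to Toledo's theorem]{A Converse to Toledo's Theorem on the Plurisubharmonicity of Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toledo proved that the energy of harmonic maps from a closed surface is plurisubharmonic on Teichm\"uller space when the target has nonpositive Hermitian sectional curvature. We show that this hypothesis is necessary: a closed nonpositively curved manifold has plurisubharmonic energy in all homotopy classes if and only if its Hermitian sectional curvature is nonpositive. For a negatively curved target of any dimension, it suffices to test surfaces of genus three. Consequently, plurisubharmonicity fails for some closed negatively curved manifolds in every dimension at least four, with pinching arbitrarily close to the optimal constant $1/4$.
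\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hermitian sectional curvature}
Let $N$ be a closed connected Riemannian manifold of dimension $n$ with sectional curvature $\sec\le0$. Extend the metric $\la\cdot,\cdot\ra$ and the curvature tensor $R$ complex multilinearly, and set
$$K(a,b):=\la R(a,b)\bar b,\bar a\ra\in\mathbb R,\qquad a,b\in T_pN\otimes\mathbb C .$$
For real orthonormal $a,b$ this is the sectional curvature. If $K\le0$ for all complex $a,b$, then $N$ is said to have \textbf{nonpositive Hermitian sectional curvature}.

This is the hypothesis under which the Bochner formula of Siu \cite{Siu} and Sampson \cite{Sam} forces harmonic maps from compact K\"ahler manifolds to be pluriharmonic. It holds when $n\le3$, when $N$ is locally symmetric \cite{Sam}, and when $-4\le\sec\le-1$ (Hern\'andez \cite{Her}, Yau--Zheng \cite{YZ}). In general it is stronger than $\sec\le0$.

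\subsection{The energy function on Teichm\"uller space}
Let $S_g$ be a closed oriented surface of genus $g\ge2$, with Teichm\"uller space $\mathcal T_g$. A homotopy class $\varphi$ of maps $S_g\to N$ defines the continuous \textbf{energy function}
$$E_\varphi:\mathcal T_g\to\mathbb R,\qquad E_\varphi(X):=\inf_{u\in\varphi}E(u),\qquad E(u):=\frac12\int_X|du|^2 .$$
The infimum is attained by a harmonic map \cite{ES}.

Tromba \cite{Tro} proved that $E_\varphi$ is strictly plurisubharmonic when $N$ is a hyperbolic surface and $\varphi$ is the identity class. Toledo \cite{Tol} proved plurisubharmonicity whenever $K\le0$, under a uniqueness assumption on the harmonic maps. Gromov \cite{Gro} discusses the relation of this property to K\"ahler rigidity. Toledo's theorem was sharpened by Kim--Wan--Zhang \cite{KWZ} and extended to higher dimensional domains by Huang \cite{Hua}. Its equality case was studied by Slegers \cite{Sle} and To\v si\'c \cite{Tos1,Tos2}.

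\subsection{Degenerating surfaces and the first main result}
These plurisubharmonicity results all need $K\le0$. The basic theory of $E_\varphi$ only needs $\sec\le0$, and a harmonic map from a Riemann surface is pluriharmonic for any target. This leaves the following problem, to which we have found no answer in the literature.

\begin{quest}
Is $E_\varphi$ plurisubharmonic for every nonpositively curved target? If not, for which targets is it always plurisubharmonic?
\end{quest}

Say that $N$ has \textbf{property $(P_g)$} if $E_\varphi$ is plurisubharmonic on $\mathcal T_g$ for every homotopy class $\varphi$ of maps $S_g\to N$.

\begin{thmx}[=Theorem~\ref{main1}]\label{thmA}
Let $N$ be a closed $n$-manifold with $\sec\le0$. The following are equivalent:\\
(a) $N$ has nonpositive Hermitian sectional curvature;\\
(b) $N$ has property $(P_g)$ for every $g\ge2$;\\
(c) $N$ has property $(P_g)$ for some $g\ge6n$.
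\end{thmx}

The implication (a)$\Rightarrow$(b) is essentially Toledo's, and the new assertion is (c)$\Rightarrow$(a). It cannot be read off from Toledo's formula \eqref{levi} for the Levi form. That formula adds a nonnegative term to an integral of $-K$ over the whole surface, whereas $K$ may be positive only near one complex plane at one point.

We isolate that plane by degenerating the surface. Suppose that two harmonic discs cross at a point, with $(1,0)$-derivatives $a$ and $b$, and join them by the neck $zw=t$. We construct maps on the neck whose energy, averaged over $|t|=\rho$, exceeds that of the two discs by
$$-8\pi K(a,b)\,\rho^2\log(1/\rho)+O(\rho^2).$$
Because of the logarithm, the single number $K(a,b)$ dominates all other contributions. It then remains to produce such crossings from closed harmonic surfaces, at a prescribed point and in nearly prescribed directions. We do this by thickening geodesic networks.

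\subsection{Negatively curved targets and the second main result}
In negative curvature the genus can be taken independent of the dimension.

\begin{thmx}[=Theorem~\ref{main2}]\label{thmB}
Let $N$ be a closed manifold with $\sec<0$, and let $g\ge3$. Then $N$ has property $(P_g)$ if and only if its Hermitian sectional curvature is nonpositive.
\end{thmx}

This gives a negative answer to the first half of the question.

\begin{thmx}[=Theorem~\ref{main3}]\label{thmC}
Let $n\ge4$ and $0<\delta<1$. Every closed hyperbolic $n$-manifold carries a metric with $-4\le\sec\le-1+\delta$ for which $(P_g)$ fails for all $g\ge3$.
\end{thmx}

The dimension and the pinching are both optimal, since $K\le0$ when $n\le3$ or $-4\le\sec\le-1$. Two refinements are not decided here: the case of genus two, and the case where only $\pi_1$-injective classes are tested. Our classes kill the core curve of the neck.

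\section{Preliminaries}
Write $N=\tN/\Gamma$, where $\tN$ is the universal cover, and let $\p_\infty\tN$ be its ideal boundary. Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Subscripts on maps denote covariant derivatives, and $|a|^2=\la a,\bar a\ra$. In a coordinate $z=x+iy$ we have $E(u)=2\int|u_z|^2dxdy$. The circle $S^1$ has length $2\pi$, and $\mathbb D$ is the closed unit disc.

\subsection{Harmonic maps}\label{facts}
We use the following standard facts on maps from surfaces.

\smallskip\noindent
\textbf{Existence} \cite{ES,Har,Ham}: on a compact surface, every homotopy class of maps to $N$, relative to smooth boundary values, contains a smooth harmonic map. Energy is convex along geodesic homotopies, so harmonic maps minimize energy in their class. They are unique if the boundary is nonempty.

\smallskip\noindent
\textbf{Interior estimates} \cite{ES}: for a harmonic map $u$, the supremum of $|du|^2$ on a compact set is at most a constant times the energy on a neighbourhood. The constant depends only on the domain. A gradient bound gives interior bounds on all derivatives.

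\smallskip\noindent
\textbf{Distance} \cite{SY}: if $u,u'$ are harmonic maps from a connected surface to $\tN$, then $d(u,u')$ is subharmonic. If $\sec<0$ and $d(u,u')$ is a positive constant, then the image of $u$ lies in a geodesic.

\smallskip\noindent
\textbf{Cutting a long cylinder}: if $u:[0,L]\times S^1\to N$ has energy at most $C$, then $\int|u_\theta|^2d\theta\le2C/L$ on some circle $\{s\}\times S^1$. For large $L$, coning off in normal coordinates fills this loop by a disc of energy $O(C/L)$. Since $N$ is aspherical, a map from a closed surface is determined up to homotopy by its homotopy class on the complement of finitely many disjoint discs.

\subsection{The ideal boundary}\label{boundary}
For background see \cite{Bal}. Busemann functions are convex and of class $C^2$ \cite{HI}. If $\sec<0$, their Hessians are positive definite orthogonally to their gradients.

Points $\xi,\eta\in\p_\infty\tN$ are \textbf{dual} if there are $\gamma_j\in\Gamma$ with $\gamma_jp\to\xi$ and $\gamma_j^{-1}p\to\eta$ for one, hence every, $p\in\tN$. As $N$ is closed, the two ends of any geodesic are dual. If $\sec<0$, any two points are dual.

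We also need a fixed point theorem.

\begin{theorem*}[Eilenberg--Montgomery \cite{EM}]
Let $G$ be a set-valued map from a closed Euclidean ball to itself, with closed graph and nonempty compact contractible values. Then $x\in G(x)$ for some $x$.
\end{theorem*}

\subsection{Toledo's formula}\label{toledo}
We recall Toledo's computation, in a form that needs no uniqueness assumption.

Fix $X\in\mathcal T_g$ and a coordinate disc $D_1\subset X$, and let $D_r=\{|z|\le r\}$. A holomorphic quadratic differential vanishing outside $D_1$ is zero. Hence $\mathcal T_g$ has holomorphic coordinates $s\mapsto X(s)$ near $X$ given by smooth Beltrami differentials $\sum s_i\mu_i$ that vanish on $D_1$.

Choose $u_0\in\varphi$ constant on $D_1$. Let $E^r(s)$ be the least energy on $X(s)$ of a map homotopic to $u_0$ relative to $D_r$. A point has zero capacity, so $E^r$ decreases to $E_\varphi$ as $r\to0$. By Dini's theorem the convergence is locally uniform.

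\begin{proposition}[Toledo]\label{sufficient}
If $K\le0$, then $N$ has property $(P_g)$ for every $g\ge2$.
\end{proposition}

\begin{proof}
It suffices to show that $E^r$ is plurisubharmonic. With Dirichlet conditions the index form $I$ is positive definite, so the minimizer depends smoothly on the parameters. Restrict to a complex line and centre its parameter $s$ at any point. Relative to the complex structure at that point, the Beltrami differential $\mu=s\nu+O(s^2)$ is holomorphic in $s$, and the energy is
$$2\int\frac{|u_{\bar z}-\mu u_z|^2}{1-|\mu|^2}\,dxdy .$$
At $s=0$ put $W=\p_su$ and $J=\int\la W_{\bar z},\overline{\nu u_z}\ra\,dxdy$. Since $u$ is critical for every $s$, we have $\p_s\p_{\bar s}E^r=4\int|\nu u_z|^2dxdy-4J$.

Differentiating the Euler--Lagrange equation in $s$ and pairing with $\overline W$ gives $I(W,\overline W)=4\bar J$. The formula of Micallef--Moore \cite{MM} reads
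$$I(W,\overline W)=4\int\big(|W_{\bar z}|^2-K(u_z,W)\big)dxdy .$$
Thus $J$ is real, and
\begin{equation}\label{levi}
\p_s\p_{\bar s}E^r=4\int\big(|\nu u_z-W_{\bar z}|^2-K(u_z,W)\big)dxdy\ \ge 0 .\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{genus}
For $g\ge2$, property $(P_{g+1})$ implies property $(P_g)$.
\end{lemma}

\begin{proof}
Remove $D_r$ from $X(s)$ and glue in a fixed one-holed torus, using the coordinate $z/r$. For fixed $r$ this is a holomorphic family of genus $g+1$. Give it the class obtained by extending $u_0$ as a constant. By $(P_{g+1})$, its energy function is plurisubharmonic in $s$.

This function is at most $E^r(s)$. It is at least $E_\varphi(X(s))-O(1/|\log r|)$, as one sees by cutting the cylinder $D_1\setminus D_r$ and discarding the torus. So it converges locally uniformly to $E_\varphi$.
\end{proof}

\section{Degeneration of harmonic surfaces}

\subsection{Opening a node}
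Let $f_1,f_2:\mathbb D\to\tN$ be smooth maps and let $p\in\tN$. Fix a smooth function $\chi$ on $\mathbb C$ with $\chi(z)=1$ for $|z|\le1/4$ and $\chi(z)=0$ for $|z|\ge1/2$. Define $U:\mathbb D^2\to\tN$ by
\begin{equation}\label{U}
U(z,w):=\exp_p\big(\chi(w)\exp_p^{-1}f_1(z)+\chi(z)\exp_p^{-1}f_2(w)\big).
\end{equation}
For $0<|t|<1/8$, let $A_t:=\{zw=t\}\subset\mathbb D^2$. On $A_t$ we have $U=f_1(z)$ where $|z|\ge1/2$, and $U=f_2(w)$ where $|w|\ge1/2$. Put
$$e(t):=E(U|_{A_t}),\qquad m(\rho):=\frac1{2\pi}\int_0^{2\pi}e(\rho e^{i\theta})\,d\theta .$$
The function $e$ is bounded, because the curves $A_t$ have bounded Euclidean area.

Expansions in a plumbing parameter are classical for abelian differentials \cite{Yam}. The following one comes from the Siu--Sampson formula at the node.

\begin{proposition}\label{expansion}
Suppose that $f_1,f_2$ are harmonic and $f_1(0)=f_2(0)=p$. Let $a=\p_zf_1(0)$ and $b=\p_wf_2(0)$. Then, as $\rho\to0$,
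$$m(\rho)=E(f_1)+E(f_2)-8\pi K(a,b)\,\rho^2\log(1/\rho)+O(\rho^2).$$
\end{proposition}

\begin{proof}
We have $U(z,0)=f_1(z)$ and $U(0,w)=f_2(w)$. On the half $|z|\ge|t|^{1/2}$ of $A_t$, the map $z\mapsto U(z,t/z)$ has uniformly bounded gradient. As $t\to0$ it converges smoothly to $f_1$ away from $z=0$. The other half is symmetric, so $e(t)\to E(f_1)+E(f_2)$.

Write $(z^1,z^2)=(z,w)$, and consider the smooth form
$$\Omega=i\sum h_{\alpha\bar\beta}\,dz^\alpha\wedge d\bar z^\beta,\qquad h_{\alpha\bar\beta}=\la U_\alpha,U_{\bar\beta}\ra .$$
Then $e(t)=\int_{A_t}\Omega$. Define $H$ by $i\p\bar\p\Omega=H\,(i\,dz\wedge d\bar z)\wedge(i\,dw\wedge d\bar w)$. We compute
\begin{align*}
H&=\p_w\big(\p_{\bar w}h_{z\bar z}-\p_{\bar z}h_{z\bar w}\big)+\p_z\big(\p_{\bar z}h_{w\bar w}-\p_{\bar w}h_{w\bar z}\big)\\
&=\p_w\big(\la U_{z\bar w},U_{\bar z}\ra-\la U_{z\bar z},U_{\bar w}\ra\big)+\p_z\big(\la U_{w\bar z},U_{\bar w}\ra-\la U_{w\bar w},U_{\bar z}\ra\big)\\
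&=2\big(|U_{z\bar w}|^2-\la U_{z\bar z},U_{w\bar w}\ra-K(U_z,U_w)\big).
\end{align*}
In the last step the third derivatives combine into two commutators $[\nabla_z,\nabla_w]$, each contributing $-K(U_z,U_w)$.

At the origin, the covariant Hessian of $U$ is its ordinary Hessian in normal coordinates at $p$. So $U_{z\bar w}=0$ there by \eqref{U}, and $U_{z\bar z}=U_{w\bar w}=0$ by harmonicity. Hence
$$H=-2K(a,b)+O(|z|+|w|).$$

Near the two boundary circles of $A_t$, the form $\Omega$ is pulled back from the $z$-disc and the $w$-disc respectively. Subtract from $\Omega$ such pulled back forms, cut off to be supported near $|z|=1$ and $|w|=1$. They are closed, and their integrals over $A_t$ do not depend on $t$. The remainder has compact support in the interior of the fibres, locally uniformly in $t$. Therefore $\p\bar\p$ commutes with integration of $\Omega$ over $A_t$. In the coordinates $(z,t)$ this gives
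$$\p_t\p_{\bar t}\,e=2\int_{|t|\le|z|\le1}H(z,t/z)\,\frac{dxdy}{|z|^2}=-8\pi K(a,b)\log\frac1{|t|}+O(1).$$

Thus $k(\rho):=m(\rho)+8\pi K(a,b)\rho^2\log(1/\rho)$ satisfies $(\rho k')'=O(\rho)$. So $\rho k'=c+O(\rho^2)$, and $c=0$ because $k$ is bounded. One more integration proves the claim.
\end{proof}

The next criterion allows the crossing to occur only in a limit.

\begin{proposition}\label{criterion}
Let $f_1,f_2$ be as in Proposition \ref{expansion}, with $K(a,b)>0$. Let $F_j:Y_j\to N$ be harmonic maps from closed, possibly disconnected, Riemann surfaces, each containing two disjoint coordinate discs. Assume:\\
(i) suitable lifts $f_{1,j},f_{2,j}$ of $F_j$ on these discs converge to $f_1,f_2$ in $C^1(\mathbb D)$;\\
(ii) replacing the two discs by an annulus gives a connected surface of genus $g\ge2$.\\
Then $N$ does not have property $(P_g)$.
\end{proposition}

\begin{proof}
Fix $\rho$ with $m(\rho)<E(f_1)+E(f_2)$. Define $U_j,e_j,m_j$ from $f_{1,j},f_{2,j}$ by \eqref{U}, with the same $p$. By (i) we may fix $j$ with
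\begin{equation}\label{strict}
m_j(\rho)<E(f_{1,j})+E(f_{2,j}).
\end{equation}
Replace the two discs of $Y_j$ by $A_t$. This gives a holomorphic family $X_t$ of genus $g$ over $0<|t|<1/8$. The maps $F_j$ and $U_j$ glue to a smooth map from its total space to $N$. Let $\mathcal E(t)$ be the least energy in the resulting homotopy class on $X_t$. Then
\begin{equation}\label{upper}
\mathcal E(t)\le E(F_j)-E(f_{1,j})-E(f_{2,j})+e_j(t),
\end{equation}
so $\mathcal E$ is bounded.

The cylinder $A_t$ has length $\log(1/|t|)$. Cut a minimizer on $X_t$ along a circle of $A_t$ as in Section \ref{facts}, and fill in both sides. The result is a map on the Riemann surface $Y_j$ which is homotopic to $F_j$. As $F_j$ minimizes energy,
$$\liminf_{t\to0}\mathcal E(t)\ge E(F_j).$$

Locally in $t$, the function $\mathcal E$ is the pullback of some $E_\varphi$ by a holomorphic map to $\mathcal T_g$. If $(P_g)$ held, $\mathcal E$ would be subharmonic. Its circular means would be convex in the logarithm of the radius and bounded, hence nondecreasing. The mean over $|t|=\rho$ would then be at least $E(F_j)$. This contradicts \eqref{strict} and \eqref{upper}.
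\end{proof}

\subsection{Thickening a geodesic network}\label{networks}
It is well known that harmonic maps on long cylinders tend to follow geodesics; see \cite{CT,Wol}. We need estimates that are uniform in the lengths of the geodesics.

Take a finite connected graph. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and reverse $\bar e$. Assign \textbf{labels} $\gamma_e=\gamma_{\bar e}^{-1}\in\Gamma$ and \textbf{weights} $\tau_e=\tau_{\bar e}>0$. For a tuple $y=(y_v)$ of points of $\tN$ indexed by the vertices, put
$$d_e(y):=d\big(y_{o(e)},\gamma_ey_{t(e)}\big),\qquad\Psi(y):=\sum\tau_ed_e(y),$$
where the sum is over unoriented edges. These functions are convex.

Fix a tuple $q$ with all $\ell_e:=d_e(q)>0$. Let $\xi_e$ be the unit vector at $q_{o(e)}$ pointing to $\gamma_eq_{t(e)}$. We assume that $q$ is \textbf{balanced}:
$$\sum_{o(e)=v}\tau_e\xi_e=0\quad\text{for every vertex }v .$$
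Equivalently, $q$ minimizes $\Psi$.

For each vertex $v$, choose distinct points $z_e\in\mathbb C^*$ indexed by the oriented edges with $o(e)=v$. Let $P_v=\mathbb P^1\setminus\{z_e\}$. For a small fixed $r_0$, parametrize the end at $z_e$ by $z=z_e+r_0\exp(-s-i\theta)$, $s\ge0$. Let $\Sigma_v\ni0$ be the compact complement of the open ends. Fix a conformal metric on $P_v$ equal to $ds^2+d\theta^2$ on the ends.

Given $\eps>0$, set $L_e:=\ell_e/(\eps\tau_e)$. Truncate the end at $z_e$ to the cylinder $C_e=[0,L_e]\times S^1$, and identify $C_e$ with $C_{\bar e}$ by $(s,\theta)\sim(L_e-s,-\theta)$. We obtain a closed Riemann surface $Y$ whose genus is the first Betti number of the graph.

A \textbf{twisted map} $u$ is a collection of maps from the truncated surfaces $P_v$ to $\tN$ such that
$$u|_{C_e}(s,\theta)=\gamma_e\,u|_{C_{\bar e}}(L_e-s,-\theta).$$
Twisted maps are the lifts of the maps $Y\to N$ in one homotopy class. In particular, harmonic twisted maps exist and minimize energy.

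\begin{lemma}\label{estimate}
Assume that all $L_e\ge2$. Let $u$ be a harmonic twisted map, let $y_v$ be its value at $0\in P_v$, and let $\beta_e=d(\cdot,\gamma_ey_{t(e)})$. Then
\begin{gather}
|du|\le C\eps,\qquad Q_e:=\int_{C_e}\big(|u_s+\eps\tau_e\nabla\beta_e|^2+|u_\theta|^2\big)\le C\eps^2,\label{est1}\\
\Psi(y)-\Psi(q)\le C\eps,\qquad|d_e(y)-\ell_e|\le C\sqrt{\eps\ell_e}.\label{est2}
\end{gather}
The constant $C$ depends only on the graph, the surfaces $P_v$, and positive upper and lower bounds for the weights.
\end{lemma}

\begin{proof}
At the zero of $\beta_e$, let $\nabla\beta_e$ be any unit vector. Almost everywhere on $C_e$ we have
$$\tfrac12|du|^2=-\eps\tau_e\,\p_s(\beta_e\circ u)-\tfrac12\eps^2\tau_e^2+\tfrac12\big(|u_s+\eps\tau_e\nabla\beta_e|^2+|u_\theta|^2\big).$$
Let $M$ be the maximum of $|du|$ on $\Sigma=\bigsqcup\Sigma_v$. Then $\beta_e\circ u=d_e(y)+O(M)$ at $s=0$, and $\beta_e\circ u=O(M)$ at $s=L_e$. Hence
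$$E(u|_{C_e})=2\pi\eps\tau_ed_e(y)-\pi\eps\tau_e\ell_e+\tfrac12Q_e+O(\eps M).$$
Compare $u$ with the twisted map that equals $q_v$ on $\Sigma_v$ and runs along a geodesic at speed $\eps\tau_e$ on $C_e$. The latter has energy $\pi\eps\Psi(q)$. For any choice of one orientation on each edge, we obtain
\begin{equation}\label{master}
E(u|_\Sigma)+\tfrac12\sum Q_e+2\pi\eps\big(\Psi(y)-\Psi(q)\big)\le C\eps M .
\end{equation}
Every term on the left is nonnegative.

On a piece of $C_e$ of length one, the energy is at most $Q_e+C\eps^2$. The interior estimate therefore gives $M^2\le C(\eps M+\eps^2)$, so $M\le C\eps$. Now \eqref{master} bounds $Q_e$ and $\Psi(y)-\Psi(q)$, and the interior estimate bounds $|du|$ on the cylinders. Finally,
$$2\pi\big(\ell_e-d_e(y)\big)+O(\eps)=\int_{C_e}\la\nabla\beta_e,\,u_s+\eps\tau_e\nabla\beta_e\ra ,$$
and the right side has absolute value at most $\sqrt{2\pi L_eQ_e}\le C\sqrt{\eps\ell_e}$.
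\end{proof}

These estimates determine the derivative at a vertex as $\eps\to0$.

\begin{lemma}\label{blowup}
Let $P=P_v$ and $\eps_k\to0$. Let $u_k$ be harmonic maps to $\tN$, defined on $P$ or on truncations exhausting $P$, with $u_k(0)=p$. Suppose that $|du_k|\le C\eps_k$ and that, on the end at each $z_e$,
$$\int\big(|\p_su_k-\eps_kZ_{e,k}(u_k)|^2+|\p_\theta u_k|^2\big)\le C\eps_k^2 .$$
Here $Z_{e,k}$ are vector fields converging uniformly near $p$ to continuous fields $Z_e$ with $\sum_eZ_e(p)=0$. Then
$$\eps_k^{-1}\p_zu_k(0)\longrightarrow\frac12\sum_e\frac{Z_e(p)}{z_e}.$$
\end{lemma}

\begin{proof}
The maps $\eps_k^{-1}\exp_p^{-1}u_k$ have locally bounded gradient. They are harmonic for metrics on $T_p\tN$ that converge smoothly on compact sets to the flat metric. So every subsequence has a further subsequence converging smoothly on compact sets to a harmonic function $h:P\to T_p\tN$.

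By Fatou's lemma, $\int(|h_s-Z_e(p)|^2+|h_\theta|^2)<\infty$ on the end at $z_e$. The function $h+\sum_eZ_e(p)\log|z-z_e|$ is regular at $\infty$, because $\sum_e Z_e(p)=0$. It is harmonic on $P$ with finite Dirichlet integral, so it is constant. Differentiating at $0$ gives the limit.
\end{proof}

\section{Plurisubharmonicity and Hermitian curvature}

\subsection{Nonpositively curved targets}
Fix $p\in\tN$. Let $V$ be the space of $\Gamma$-invariant parallel vector fields, also regarded as a subspace of each tangent space. It gives a splitting $\tN=N'\times V$, and translations along $V$ commute with $\Gamma$. We write $y'$ for the $N'$-component of a point $y$.

For $\gamma\ne1$, let $d_\gamma(y)=d(y,\gamma y)$, and let $\xi_\gamma$ be the unit vector at $p$ pointing to $\gamma p$. The function $d_\gamma$ is invariant under translations along $V$, and
$$\nabla d_\gamma(p)=-(\xi_\gamma+\xi_{\gamma^{-1}}).$$

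\begin{lemma}\label{loops}
There are $\gamma_1,\dots,\gamma_m\in\Gamma\setminus\{1\}$ with $n\le m\le3n$, and $\tau_1,\dots,\tau_m>0$, such that:\\
(i) the vectors $\xi_{\gamma_i}$ span $T_p\tN$;\\
(ii) the vectors $\nabla d_{\gamma_i}(p)$ span $V^\perp$, and $\sum\tau_i\nabla d_{\gamma_i}(p)=0$.
\end{lemma}

\begin{proof}
We first show that the convex cone generated by all the $\nabla d_\gamma(p)$ is $V^\perp$. Otherwise there is a unit vector $w\in V^\perp$ with
$$\la\xi_\gamma+\xi_{\gamma^{-1}},w\ra\le0\quad\text{for all }\gamma\ne1 .$$
Let $\xi$ and $\eta$ be the forward and backward ends of the geodesic tangent to $w$. They are dual, so there are $\alpha_j\in\Gamma$ with $\alpha_jp\to\xi$ and $\alpha_j^{-1}p\to\eta$.

Given $\sigma\in\Gamma$, apply the inequality to $\gamma=\alpha_j\sigma^{-1}$ and let $j\to\infty$. We get $1+\la w_\sigma,w\ra\le0$, where $w_\sigma$ is the unit vector at $p$ pointing to $\sigma\eta$. Thus $w_\sigma=-w$, that is, $\sigma\eta=\eta$.

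So the gradient of a Busemann function of $\eta$ descends to $N$. Its divergence is nonnegative and integrates to zero. By convexity the Hessian vanishes, and the gradient is parallel. Its value at $p$ is $w$, so $w\in V$, a contradiction.

Now choose $n$ elements satisfying (i), which is possible by cocompactness. Add at most $n$ elements whose gradients span $V^\perp$, and give all these elements weight one. By Carath\'eodory's theorem, the negative of the sum of their gradients is a positive combination of at most $n$ further gradients. Repetitions are allowed.
\end{proof}

\begin{proposition}\label{jets}
Let $m$ be as in Lemma \ref{loops}, and let $\mathcal O\subset T_p\tN\otimes\mathbb C$ be open and nonempty. There are a closed Riemann surface $Y$ of genus $m$, a harmonic map $Y\to N$, and a lift $f:\mathbb D\to\tN$ of it on a coordinate disc, such that $f(0)=p$ and a positive multiple of $f_z(0)$ lies in $\mathcal O$.
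\end{proposition}

\begin{proof}
Use the graph with one vertex and $m$ loops, with the labels and weights of Lemma \ref{loops}. The point $p$ is balanced. By (i), we can choose distinct $z_e\in\mathbb C^*$, one for each of the $2m$ oriented edges, so that
$$a:=\frac12\sum_e\frac{\tau_e\xi_e}{z_e}\in\mathcal O .$$

Let $B$ be a small closed ball about $p$ in the slice $N'$ through $p$. By (ii), there are positive weights $\tau_i(q)$, continuous in $q\in B$ and equal to $\tau_i$ at $p$, for which $q$ is balanced. The gradients $\nabla d_{\gamma_i}(q)$ then positively span $V^\perp$. By convexity and compactness of $B$, there is $c>0$ such that
\begin{equation}\label{coercive}
\max_i\big(d_{\gamma_i}(y)-d_{\gamma_i}(q)\big)\ge c\,d(y',q)\qquad(y\in\tN,\ q\in B).
\end{equation}

For $q\in B$ and small $\eps$, form the surface of Section \ref{networks}. Let $H_\eps(q)\subset N'$ be the set of points $u(0)'$, where $u$ ranges over its harmonic twisted maps. This set is nonempty. By \eqref{est2} and \eqref{coercive}, it lies within $C\sqrt\eps$ of $q$. It is geodesically convex, since geodesic interpolation between minimizers gives minimizers. The surface depends continuously on $q$, and we may normalize $u$ by a translation along $V$. The gradient bound then shows that $H_\eps$ has compact values and closed graph.

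Identify $N'$ with $T_pN'$ by the exponential map, so that $p=0$. For small $\eps$, the set-valued map $q\mapsto q-H_\eps(q)$ sends $B$ to itself and has contractible values. It has a fixed point $q_\eps$ by the Eilenberg--Montgomery theorem. This means that $p\in H_\eps(q_\eps)$, and in particular $q_\eps\to p$.

After a translation along $V$, we have harmonic twisted maps $u_\eps$ with $u_\eps(0)=p$. By \eqref{est1}, Lemma \ref{blowup} applies with the fields $-\tau_e(q_\eps)\nabla d(\cdot,\gamma_ep)$. It gives $\eps^{-1}\p_zu_\eps(0)\to a$. Take $\eps$ small, and rescale a small disc about $0$ to $\mathbb D$.
\end{proof}

\begin{theorem}\label{main1}
Let $N$ be a closed $n$-manifold with $\sec\le0$. The following are equivalent:\\
(a) $N$ has nonpositive Hermitian sectional curvature;\\
(b) $N$ has property $(P_g)$ for every $g\ge2$;\\
(c) $N$ has property $(P_g)$ for some $g\ge6n$.
\end{theorem}

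\begin{proof}
Proposition \ref{sufficient} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial.

Suppose that $K(a,b)>0$ at some point $p$. Then $K>0$ on a product $\mathcal O_1\times\mathcal O_2$ of neighbourhoods of $a$ and $b$. Apply Proposition \ref{jets} to $\mathcal O_1$ and to $\mathcal O_2$. The disjoint union of the two harmonic surfaces, taken as a constant sequence, satisfies the hypotheses of Proposition \ref{criterion}. So $(P_{2m})$ fails. Since $2m\le6n$, Lemma \ref{genus} shows that (c) fails.
\end{proof}

\subsection{Negatively curved targets}
Now assume $\sec<0$. The previous proof moved the vertex by varying the weights, and so needed a number of edges growing with $n$. Here we move it by varying the ideal endpoints of infinitely long edges. Harmonic maps of infinite energy with cylindrical ends appear in Wolf \cite{Wol}; we prove what we need about ours.

Fix $p\in\tN$, unit vectors $\xi_1,\xi_2,\xi_3\in T_p\tN$ with sum zero, and a surface $P=\mathbb P^1\setminus\{z_1,z_2,z_3\}$ as in Section \ref{networks}. Let $B$ be a closed ball about $p$. For $q\in B$, transport $\xi_e$ to $q$ along the geodesic from $p$, and let $\xi_e^\infty(q)\in\p_\infty\tN$ be the point it aims at. Let $b_{e,q}$ be the Busemann function that vanishes at $q$ and decreases towards $\xi_e^\infty(q)$.

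The three ideal points are distinct, so $\Phi_q:=\sum_eb_{e,q}$ is strictly convex. Its gradient vanishes at $q$. Thus $\Phi_q$ is proper, with unique minimum $\Phi_q(q)=0$.

\begin{definition}
A \textbf{$(q,\eps)$-tripod} is a harmonic map $u:P\to\tN$ such that, for $e=1,2,3$, the integral
$$Q_e(u):=\int\big(|u_s+\eps\nabla b_{e,q}|^2+|u_\theta|^2\big)$$
over the end at $z_e$ is finite.
\end{definition}

\begin{lemma}\label{unique}
There is at most one $(q,\eps)$-tripod.
\end{lemma}

\begin{proof}
Let $u,\tilde u$ be two, and let $\lambda=d(u,\tilde u)$. Since $b_{e,q}$ is convex, almost everywhere on the end at $z_e$ we have
$$\p_s\lambda\le|u_s+\eps\nabla b_{e,q}|+|\tilde u_s+\eps\nabla b_{e,q}| .$$
So the mean of $\lambda$ over the circle at height $s$ is $O(\sqrt s)$. This mean is convex in $s$, because $\lambda$ is subharmonic. Hence it is nonincreasing. By Green's formula, the nonnegative measure $\Delta\lambda$ has total mass zero. Thus $\lambda$ is a nonnegative harmonic function on a punctured sphere, and it is constant.

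If $\lambda>0$, the image of $u$ lies in a geodesic. The mean of $b_{e,q}\circ u$ on the end at $z_e$ is $-\eps s+O(\sqrt s)$. So all three Busemann functions are unbounded below on this geodesic. In negative curvature this forces the three points $\xi^\infty_e(q)$ to be endpoints of the geodesic, which is impossible.
\end{proof}

Take a second set of data $\hat\xi_e$, $\hat P=\mathbb P^1\setminus\{\hat z_1,\hat z_2,\hat z_3\}$ at the same point $p$. We mark all associated objects with a hat.

\begin{lemma}\label{closing}
Let $q,\hat q\in B$ and $0<\eps<1$. Then a $(q,\eps)$-tripod $u$ on $P$ and a $(\hat q,\eps)$-tripod $\hat u$ on $\hat P$ exist. The pair $(u,\hat u)$ is a limit, smoothly on compact sets, of harmonic twisted maps on closed surfaces of genus two. Moreover,
\begin{equation}\label{tripod}
|du|\le C\eps,\qquad Q_e(u)\le C\eps^2,\qquad\Phi_q(u(0))\le C\eps,
\end{equation}
and likewise for $\hat u$, with $C$ independent of $q,\hat q,\eps$.
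\end{lemma}

\begin{proof}
By duality, there are $\gamma_{e,j}\in\Gamma$ with $\gamma_{e,j}p\to\xi_e^\infty(q)$ and $\gamma_{e,j}^{-1}p\to\hat\xi_e^\infty(\hat q)$. Use the graph with two vertices joined by three edges, with labels $\gamma_{e,j}$, weights one, and vertex surfaces $P$ and $\hat P$. Its length function is
$$\Psi_j(y,\hat y)=\sum_ed(y,\gamma_{e,j}\hat y).$$
The gradients of the summands converge locally uniformly to those of $b_{e,q}(y)+\hat b_{e,\hat q}(\hat y)$. Hence
$$\Psi_j(y,\hat y)-\Psi_j(q,\hat q)\longrightarrow\Phi_q(y)+\hat\Phi_{\hat q}(\hat y)$$
locally uniformly. These functions are convex, and the limit is proper with a unique minimum. So for large $j$ the function $\Psi_j$ has a minimizer, and these minimizers tend to $(q,\hat q)$. Also, for any fixed $C$, the sets $\{\Psi_j\le\min\Psi_j+C\}$ are uniformly bounded for large $j$.

Apply Lemma \ref{estimate} at these minimizers, keeping $\eps$ fixed. The surfaces have genus two, and their cylinder lengths tend to infinity. By \eqref{est2}, the values of the harmonic twisted maps at the two origins stay bounded. By \eqref{est1}, a subsequence converges smoothly on compact subsets of $P\sqcup\hat P$. The fields $\nabla\beta_e$ converge locally uniformly to the corresponding Busemann gradients. Fatou's lemma, applied to both orientations of each edge, shows that the limits are tripods, and \eqref{est1} and \eqref{est2} give \eqref{tripod}.
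\end{proof}

\begin{theorem}\label{main2}
Let $N$ be a closed manifold with $\sec<0$, and let $g\ge3$. Then $N$ has property $(P_g)$ if and only if its Hermitian sectional curvature is nonpositive.
\end{theorem}

\begin{proof}
By Proposition \ref{sufficient} and Lemma \ref{genus}, it suffices to show that $(P_3)$ fails if $K(a,b)>0$ at some point $p$.

Choose unit vectors $\xi_1,\xi_2,\xi_3$ with sum zero in a real plane containing $\operatorname{Re}a$ and $\operatorname{Im}a$. Choose $\hat\xi_e$ in the same way for $b$. After a small perturbation of $a$ and $b$ that keeps $K(a,b)>0$, we can write
$$a=\frac12\sum_e\frac{\xi_e}{z_e},\qquad b=\frac12\sum_e\frac{\hat\xi_e}{\hat z_e},$$
with distinct $z_e\in\mathbb C^*$ and distinct $\hat z_e\in\mathbb C^*$.

Let $u_{q,\eps}$ be the $(q,\eps)$-tripod on $P$. For fixed $\eps$, the bounds \eqref{tripod} make this family precompact. By Fatou's lemma, any limit along $q_k\to q$ is a $(q,\eps)$-tripod. So Lemma \ref{unique} shows that $q\mapsto u_{q,\eps}(0)$ is continuous on $B$.

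By the last bound in \eqref{tripod}, this map converges uniformly to the identity as $\eps\to0$. For small $\eps$, Brouwer's theorem therefore gives $q_\eps\in B$ with $u_{q_\eps,\eps}(0)=p$, and $q_\eps\to p$. Lemma \ref{blowup}, with the fields $-\nabla b_{e,q_\eps}$, gives
$$\eps^{-1}\p_zu_{q_\eps,\eps}(0)\longrightarrow a .$$
In the same way we obtain $\hat q_\eps$ with $\hat u_{\hat q_\eps,\eps}(0)=p$ and $\eps^{-1}\p_z\hat u_{\hat q_\eps,\eps}(0)\to b$.

Fix $\eps$ so small that $K$ is positive on these two derivatives. Let $f_1,f_2$ be the restrictions of the two tripods to small discs about $0$, rescaled to $\mathbb D$. By Lemma \ref{closing}, they are limits of pairs of disjoint discs in closed harmonic surfaces of genus two. Replacing such a pair by an annulus gives genus three. By Proposition \ref{criterion}, $(P_3)$ fails.
\end{proof}

\begin{theorem}\label{main3}
Let $n\ge4$ and $0<\delta<1$. Every closed hyperbolic $n$-manifold carries a metric with $-4\le\sec\le-1+\delta$ for which $(P_g)$ fails for all $g\ge3$.
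\end{theorem}

\begin{proof}
Take the curvature tensor of complex hyperbolic space on $\mathbb C^n$, normalized by $-4\le\sec\le-1$. Restrict it to a real $n$-dimensional subspace containing $\mathbb C^2$, and add $\delta/2$ times the tensor of constant curvature one. Call the result $R_1$. Its sectional curvatures lie in the interval $[-4+\delta/2,-1+\delta/2]$, as do those of the hyperbolic tensor $R_0$.

Let $a,b$ be a unitary basis of the $(1,0)$-vectors of $\mathbb C^2$. A K\"ahler curvature tensor satisfies $R(a,b)=0$. So for $R_1$ we have $K(a,b)=\delta/2>0$.

We insert $R_1$ at a point by a standard logarithmic cutoff (cf.\ \cite{BH}). In normal coordinates $x$ for the hyperbolic metric $\mathsf g_0$, choose a symmetric tensor $h$ with homogeneous quadratic coefficients such that $\mathsf g_0+h$ has curvature $R_1$ at $0$. For $\eta>0$, choose a smooth function $\psi$ with values in $[0,1]$, equal to $1$ near $0$ and supported in $|x|<\eta$, such that
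$$|x||d\psi|+|x|^2|d^2\psi|\le\eta .$$
Then $\psi h$ is $O(\eta)$ in $C^1$, and its second derivatives are $\psi\,d^2h+O(\eta)$. So on $|x|<\eta$ the metric $\mathsf g_0+\psi h$ has curvature tensor $(1-\psi)R_0+\psi R_1+O(\eta)$. For small $\eta$ it satisfies $-4\le\sec\le-1+\delta$ everywhere. Its curvature at $0$ is $R_1$, so Theorem \ref{main2} applies.
\end{proof}

\end{document}
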